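\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\mathrm{Tr}}
\allowdisplaybreaks

\title{Smith normal forms of affine planes over $\Z/p^k\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Smith normal form of the incidence matrix of points and lines in $(\Z/p^k\Z)^2$ for every odd prime $p$ and every $k\geq 1$. We also give an exact formula for the $p$-rank of this matrix for all primes $p$. This settles the planar case of the rank problem for affine hyperplanes over $\Z/p^k\Z$ studied by \L aba-Trainor and Dvir.
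\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$. The $p$-ranks of the incidence matrices of points and hyperplanes over a finite field were found in the late 1960s by Goethals-Delsarte \cite{GD}, MacWilliams-Mann \cite{MM} and Smith \cite{Sm}. The finer problem of finding their Smith normal forms took much longer. For planes the answer goes back to Lander \cite{Lan}. For points and flats of any dimension it is due to Chandler-Sin-Xiang \cite{CSX}. We refer to \cite{Sin} for a survey.

Both questions make sense over the ring $\Z/p^k\Z$. Landjev-Vandendriessche \cite{LV} showed that the projective incidence matrix has full rank over $\Q$. Dhar-Dvir \cite{DD} bounded the size of Kakeya sets from below by a $p$-rank of this kind, and pointed out that it was not known. \L aba-Trainor \cite{LT} took up the rank problem for its own sake and proved upper bounds for affine hyperplanes in $(\Z/p^k\Z)^n$. Dvir \cite{Dv} improved these for large $k$ to a bound of order $p^{kn}/k^{n-1}$. Lower bounds come from the work of Arsovski \cite{Ars} and Dhar \cite{Dh}. For $p=2$, Wang-Shi \cite{WS} give a formula for a related quantity, the rank of a $\Z_{2^s}$-linear Hadamard code. As far as we know, neither the $p$-rank nor the Smith normal form has been determined for general $p$ and $k$, even when $n=2$. This paper treats that case.

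Let $A_k=(\Z/p^k\Z)^2$. A line in $A_k$ is the set of solutions of an equation $ax_1+bx_2=c$ in which $a$ or $b$ is a unit. Let $W_k$ be the incidence matrix of points and lines. The new feature for $k\geq2$ is that distinct directions may agree modulo a power of $p$. It turns out that one arithmetic function accounts for this. Write $x^+=\max(x,0)$. For $j\geq1$ and $m,M\geq0$, put
\[
e_j=p^j-p^{j-1},\qquad n_j=p^j+p^{j-1},
\]
\[
d(m)=m+\sum_{j\geq1}e_j\Big\lfloor \frac m{n_j}\Big\rfloor,\qquad H(M)=\sum_{m\geq0}\big(M-d(m)\big)^+.
\]
Our first result is the following.

\begin{thm}\label{rank}
For every prime $p$ and every $k\geq1$, the rank of $W_k$ over $\F_p$ is $H(p^k)$.
\end{thm}

\noindent For $p=2$ the ranks are $3,9,30,96,318,\ldots$, and for $p=3$ they are $6,36,240,1782,\ldots$.

Theorem~\ref{rank} has a short proof, and most of our work concerns the higher invariant factors. The matrix $W_k$ has $p^{2k}$ nonzero invariant factors, all of them powers of $p$. Let $N_i(k)$ be the number of these which divide $p^i$, so that $N_0(k)$ is the $p$-rank. The answer takes two different shapes, according to the size of $i$.

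\begin{thm}\label{main}
Let $p>2$ and $k\geq1$.
\begin{enumerate}
\item If $0\leq i\leq k-2$, then
\[
N_i(k)=H(p^{k-i})+\sum_{j=k-i+1}^{k}\Big(H\big(p^j+(i+j-k)e_j\big)-H\big(p^{j-1}+(i+j-k)e_j\big)\Big).
\]
\item If $k-1\leq i\leq 2k-2$, then $N_i(k)=p^{2k}-H(e_{2k-1-i})$.
\item If $i\geq 2k-1$, then $N_i(k)=p^{2k}$.
\end{enumerate}
\end{thm}

For example, over $\Z/27\Z$ the invariant factors $1,3,9,27,81,243$ have multiplicities $240$, $168$, $195$, $108$, $15$, $3$. For odd $p$ one computes $H(p^2)=\binom{p+1}2^2$, $H(e_2)=\binom p2\binom{p+1}2$ and $H(e_1)=\binom p2$. This gives:

\begin{cor}
For $p>2$, the invariant factors of $W_2$ are $1,p,p^2,p^3$, with respective multiplicities
\[
\binom{p+1}2^2,\qquad p^2\binom p2,\qquad \binom p2\left(\binom{p+1}2-1\right),\qquad \binom p2.
\]
\end{cor}

There is also a consequence for characters. The character ring of the dual group of $A_k$ is $\Z[A_k]$, and inducing the irreducible characters of its maximal cyclic subgroups gives exactly the lines. So we obtain the following statement, which may be compared with Lam's computation of Artin exponents \cite{Lam}.

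\begin{cor}
For $p>2$, the character ring of $(\Z/p^k\Z)^2$ modulo the characters induced from cyclic subgroups is isomorphic as an abelian group to
$\bigoplus_{i=1}^{2k-1}(\Z/p^i\Z)^{N_i(k)-N_{i-1}(k)}$.
\end{cor}

For the proofs, we view $W_k$ as the map restricting a power series in two variables to a family of curves through the origin. Products of the equations of these curves give a triangular basis, and Theorem~\ref{rank} follows. We order the curves by a $p$-ordering in the sense of Bhargava \cite{Bh}; see \cite{JP} for the projective version. A similar passage to the ring $\F_p[t]/(t^{p^k})$ occurs in \cite{Ars}.

Over $\Z_p$ the diagonal blocks of this triangular form do not give the right invariant factors. Instead, Theorems~\ref{first}, \ref{rest} and \ref{large} bound the $N_i(k)$ from above by three separate arguments. In the last section we compare these bounds with the product of all invariant factors and find that each is an equality. This way of concluding is familiar from the case of finite fields; see \cite{Sin}.

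We do not solve the rank problem for $n\geq3$. For $p=2$ we obtain the rank but not the full Smith normal form.

\section{Formulas for the incidence map}

Write an integer $l\geq0$ as $l=c+(p+1)a$ with $0\leq c\leq p$, and call $c$ the \emph{class} of $l$. Put
\[
u_l=\begin{cases}(1,b_l),\quad b_l=c+pa,&\text{if } c<p,\\ (b_l,1),\quad b_l=pa,&\text{if }c=p.\end{cases}
\]
Set $n_0=1$. Then $u_l\equiv u_{l'}$ mod $p^j$ if and only if $l\equiv l'$ mod $n_j$. Each line of $A_k$ is given by exactly one equation $\langle u_l,x\rangle=s$ with $l<n_k$ and $s\in\Z/p^k\Z$. For $1\leq j\leq k$, each character of $A_k$ of order $p^j$ is uniquely of the form
\begin{equation}\label{characters}
x\mapsto\zeta^{\langle u_l,x\rangle},\qquad l<n_j,\quad \zeta\text{ a primitive $p^j$-th root of unity}.
\end{equation}
So over an algebraically closed field of characteristic different from $p$, every character is a linear combination of lines. Hence $W_k$ has rank $p^{2k}$ and its invariant factors are powers of $p$. We may therefore work over $\Z_p$.

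Let $\Lambda=\Z_p[[t]]$, $\omega_j=(1+t)^{p^j}-1$, $\Phi_j=\omega_j/\omega_{j-1}$ and $\Lambda_j=\Lambda/\omega_j\Lambda$. The ring $\Lambda_j$ is free over $\Z_p$, and
\[
\omega_j\equiv t^{p^j}\bmod p,\qquad \Phi_j\equiv t^{e_j}\bmod p,\qquad \Phi_j\equiv p\bmod \omega_{j-1}.
\]
Let $R=\Z_p[[X,Y]]$. Sending $(1+X)^{x_1}(1+Y)^{x_2}$ to the group element $x$ makes $\Z_p[A_k]$ a quotient of $R$. Define continuous homomorphisms
\[
r_l:R\to\Lambda,\quad (1+X)^{x_1}(1+Y)^{x_2}\mapsto(1+t)^{\langle u_l,x\rangle},\qquad \rho_n=(r_0,\ldots,r_{n-1}):R\to\Lambda^n.
\]
Then $\rho_{n_k}$ induces a map $\Z_p[A_k]\to\Lambda_k^{n_k}$. In the basis $(1+t)^s$ of $\Lambda_k$, its matrix is $W_k$.

\begin{defn}
Let $E_i(k,n)\subset(\F_p[t]/t^{p^k})^n$ be the space of reductions of those $\sigma\in\Lambda^n$ for which $p^i\sigma\equiv\rho_n(g)$ \textnormal{mod} $\omega_k$ for some $g\in R$.
\end{defn}

\noindent It is enough to require this congruence modulo $(p^{i+1},\omega_k)$. Using bases in which $W_k$ is diagonal, we see that
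\[
N_i(k)=\dim E_i(k,n_k).
\]

If the class of $l$ is less than $p$, put $Z_l=X$ and $L_l=(1+Y)-(1+X)^{b_l}$. Otherwise define $Z_l$ and $L_l$ by the same formulas with $X$ and $Y$ exchanged. Then
\[
R=\Z_p[[Z_l,L_l]],\qquad r_l(Z_l)=t,\qquad r_l(L_l)=0.
\]
For $l\neq l'$, let $j$ be maximal with $l\equiv l'$ mod $n_j$, and put $\delta(l,l')=p^j$. The element $r_l(L_{l'})$ is a difference of two powers of $1+t$ whose exponents agree exactly modulo $p^j$. So it is a unit times $\omega_j$. Note that
\begin{equation}\label{delta}
\delta(l,l')=1+\sum_{s\geq1,\ n_s\mid l-l'}e_s.
\end{equation}
Finally, put
\[
F_m=L_0L_1\cdots L_{m-1},\qquad Q_m=t^m\prod_{j\geq1}\Phi_j^{\lfloor m/n_j\rfloor},\qquad D_k=ke_k+p^{k-1}.
\]
The polynomial $Q_m$ has degree $d(m)$.

\begin{lem}\label{counting}
The following statements hold.
\begin{enumerate}
\item $Q_m$ divides $r_l(F_m)$ for every $l$, and the quotient is a unit if $l=m$.
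\item If $l\leq m$, then $\sum_{l'\leq m,\,l'\neq l}\delta(l,l')\leq d(m)$, with equality if $l=m$.
\item If $l<n_k$, then $\sum_{l'<n_k,\,l'\neq l}\delta(l,l')=D_k$ and $d(l)+d(n_k-1-l)=D_k$.
\end{enumerate}
\end{lem}

\begin{proof}
At least $\lfloor m/n_j\rfloor$ of the integers $0,\ldots,m-1$ are congruent to $l$ modulo $n_j$, with equality if $l=m$. This gives (1). If $l\leq m$, at most $\lfloor m/n_j\rfloor$ of the integers $0,\ldots,m$ other than $l$ are congruent to $l$, again with equality if $l=m$. With \eqref{delta}, this gives (2). The sum in (3) is $n_k-1+\sum_{j=1}^ke_j(p^{k-j}-1)=D_k$. Since $\delta(l,l')$ depends only on $|l-l'|$, its terms with $l'<l$ add up to $d(l)$ and the others to $d(n_k-1-l)$.
\end{proof}

The image of $\Z_p[A_k]$ lies in the module
\[
S_k=\{\tau\in\Lambda_k^{n_k}:\ \tau_l\equiv\tau_{l'}\bmod\omega_j\text{ whenever } l\equiv l'\bmod n_j,\ 0\leq j\leq k\}.
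\]
If $\tau\in\Lambda_k^{n_k}$ and $p\tau\in S_k$, then $\tau\in S_k$. We have $S_0=\Z_p$, and there is an exact sequence
\begin{equation}\label{sequence}
0\to(\omega_{k-1}\Lambda_k)^{n_k}\to S_k\to S_{k-1}\to0.
\end{equation}
So $S_k$ has rank $p^{2k}$, and its index over $\Z_p[A_k]$ is the product of the invariant factors of $W_k$. We regard $\tau\in S_k$ as a function on characters. Its value at the character \eqref{characters} is $\tau_l(\zeta-1)$, and its value at the trivial character is $\tau_0(0)$. On $\Z_p[A_k]$ this is the Fourier transform.

For $1\leq j\leq k$, call $\tau$ \emph{elementary of level $j$} if there are $l_0<n_j$ and $h\in\omega_{j-1}\Lambda$ such that $\tau_l=h$ for $l\equiv l_0$ mod $n_j$ and $\tau_l=0$ otherwise. By \eqref{sequence} and induction, the constant $1$ and the elementary elements generate $S_k$ over $\Z_p$.

\section{The $p$-rank}

In this section $p$ is any prime. For a given $n\geq1$, and $M\geq0$, consider the $\Z_p$-module
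\[
I_M=\sum_{m<n}F_m\,Z_m^{(M-d(m))^+}\,\Z_p[[Z_m]].
\]

\begin{lem}\label{division}
Let $\pi=p$, or let $\pi=\Phi_k$ and $n\leq n_k$. Suppose that $\Pi\in R$ satisfies $r_l(\Pi)\Lambda=\pi\Lambda$ for all $l<n$. Then
\[
\rho_n(g)\equiv0\bmod(\pi,t^M)\iff g\in\Pi R+I_M+F_nR.
\]
\end{lem}

\begin{proof}
The ring $\Lambda/\pi$ is a discrete valuation ring with uniformizer $t$, in which $Q_m$ has valuation $d(m)$ for $m<n$. So $\Leftarrow$ follows from Lemma~\ref{counting}(1).

For the converse, suppose that $g\in\Pi R+I_M+F_mh$ with $m<n$ and $h\in R$. This holds for $m=0$. Then $r_m(F_mh)\in(\pi,t^M)$, so $r_m(h)\in(\pi,t^a)$ with $a=(M-d(m))^+$. Hence
$h\in\Pi R+Z_m^a\Z_p[[Z_m]]+L_mR$,
and we may replace $m$ by $m+1$.
\end{proof}

\begin{thm}\label{truncated}
The image of $R$ in $(\F_p[t]/t^M)^n$ has as a basis the images of the $F_mZ_m^a$ with $m<n$ and $d(m)+a<M$.
\end{thm}

\begin{proof}
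Take $\pi=\Pi=p$ in Lemma~\ref{division}. The case $M=0$ shows that $I_0$ maps onto the image, and $I_M$ maps to zero. So the given elements span. The $l$-th coordinate of $F_mZ_m^a$ vanishes for $l<m$, and its $m$-th coordinate has order exactly $d(m)+a$ in $t$. So they are independent.
\end{proof}

Taking $n=n_k$ and $M=p^k$ proves Theorem~\ref{rank}, because $d(m)>p^k$ for $m\geq n_k$. The coefficient of $t^b$ in $(1+t)^{\langle u_l,x\rangle}$ is a binomial coefficient, so we also get:

\begin{cor}\label{binomial}
Let $M\leq p^j$ and $1\leq j\leq k$. The functions $x\mapsto\binom{\langle u_l,x\rangle}{b}$ from $A_k$ to $\F_p$, with $l<n_j$ and $b<M$, span a space of dimension $H(M)$.
\end{cor}

\section{Cyclotomic estimates}

For $j\geq1$, let $\cO_j=\Lambda/\Phi_j\Lambda=\Z_p[\zeta_{p^j}]$. Let $v_j$ be its valuation, with $v_j(t)=1$ and $v_j(p)=e_j$, and let $\Tr_j$ be the trace to $\Z_p$. We have $v_j(\omega_s)=p^s$ for $s<j$ and $v_j(\omega_s)=\infty$ for $s\geq j$. We also use the valuation
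\[
w_j\Big(\sum_a f_at^a\Big)=\min_a\big(a+e_j\,\mathrm{ord}_p(f_a)\big)
\]
on $\Lambda$. It satisfies $w_j\leq w_{j+1}$ and $w_j(\Phi_s)=e_s$ for $s\leq j$.

The divisibility in the next lemma is Weisman's congruence \cite{Wei} for alternating sums of binomial coefficients. We include a proof since we also need the leading term.

\begin{lem}\label{weisman}
Let $j\geq1$ and $a\geq0$.
\begin{enumerate}
\item There is $\epsilon\in\Lambda^\times$ with $t^{ae_j+p^{j-1}}\equiv p^a\epsilon\, t^{p^{j-1}}$ \textnormal{mod} $(p^{a+1},\omega_j)$.
\item If $w_j(f)\geq ae_j+p^{j-1}$, then $f\in(p^a,\omega_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) follows by applying (1) to each term of $f$. We prove (1) by induction on $j$. We may assume $a\geq1$. Put $b=ae_j+p^{j-1}$. Comparing valuations in $\cO_j$, we find $\epsilon\in\Lambda^\times$ and $h\in\Lambda$ with
\[
t^b=p^a\epsilon\,\omega_{j-1}+\Phi_jh.
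\]
Now $t^b\in(p^{a+2},\omega_{j-1})$. For $j=1$ this holds since $\omega_0=t$. For $j\geq2$ it holds by induction, since $b\geq(a+2)e_{j-1}+p^{j-2}$. As $\Phi_j\equiv p$ mod $\omega_{j-1}$, we get $h\in(p^{a+1},\omega_{j-1})$. Hence $\Phi_jh\in(p^{a+1},\omega_j)$.
\end{proof}

\begin{lem}\label{trace}
For $x\in\cO_j$, we have
\[
\mathrm{ord}_p(\Tr_jx)\geq j+\Big\lfloor\frac{v_j(x)-p^{j-1}}{e_j}\Big\rfloor,
\]
with equality if $v_j(x)\equiv p^{j-1}-1$ \textnormal{mod} $e_j$.
\end{lem}

\begin{proof}
The different of $\cO_j$ is generated by $p^j/\omega_{j-1}$, which has valuation $je_j-p^{j-1}$. So $\Tr_j(t^b\cO_j)=p^{\,j+\lfloor(b-p^{j-1})/e_j\rfloor}\Z_p$. If $b=v_j(x)$ satisfies the congruence, this exponent increases on passing from $b$ to $b+1$. Equality follows, since $t^b\cO_j=\Z_px+t^{b+1}\cO_j$.
\end{proof}

\section{The first $n_{k-1}$ directions}\label{secfirst}

Throughout this section $p>2$, $k\geq2$ and $i\geq1$. We write $n=n_{k-1}$, $\rho=\rho_n$, $e=e_k$ and $e'=e_{k-1}$, and we form the modules $I_M$ with this $n$. By Lemma~\ref{counting}(1),
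\begin{equation}\label{weights}
w_k(r_l(G))\geq w_{k-1}(r_l(G))\geq M\qquad\text{for }G\in I_M.
\end{equation}
Since $p>2$, we have the inequalities
\begin{equation}\label{inequalities}
e\geq n,\qquad e-e'\geq p^{k-1},\qquad ie\geq B,\qquad\text{where } B:=(i+1)e'+p^{k-2}.
\end{equation}
Indeed, after dividing by $p^{k-2}$ they become $p(p-1)\geq p+1$, $(p-1)^2\geq p$ and $i(p-1)^2\geq p$.

We first show that series of high order can be prescribed independently on the $p+1$ classes.

\begin{lem}\label{gluing}
Let $g_0,\ldots,g_p\in(X,Y)^{n-1}$. There is $g\in R$ such that $r_l(g)=r_l(g_c)$ whenever $l<n$ has class $c$.
\end{lem}

\begin{proof}
Fix $c$. Write $F_n=P_1P_2$, where $P_1$ collects the factors of class $c$. Modulo $p$, the lowest forms of $P_1$ and $P_2$ are coprime binary forms whose degrees add up to $n$. Their resultant is nonzero, so they generate all forms of degree $n-1$. By Nakayama's lemma, $(X,Y)^{n-1}\subset(P_1,P_2)$. Write $g_c=P_1h_1+P_2h_2$. Then $r_l(P_2h_2)$ equals $r_l(g_c)$ on the class $c$ and vanishes on the other classes. Now sum over $c$.
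\end{proof}

Write $\Phi_k=t^e+p\eta$. Then $\eta\in\Lambda^\times$, as $\Phi_k(0)=p$. Since $e\geq n$, Lemma~\ref{gluing} gives an element of $R$ whose image under each $r_l$ with $l<n$ is $t^e\eta^{-1}$. Adding $p$, we obtain $\Pi\in R$ with
\begin{equation}\label{Pi}
r_l(\Pi)=\eta^{-1}\Phi_k\qquad\text{for all } l<n.
\end{equation}
So Lemma~\ref{division} is available for $\pi=\Phi_k$.

\begin{lem}\label{raising}
Let $\sigma\in\Lambda^n$ satisfy $p^i\sigma\equiv\rho(g)$ \textnormal{mod} $\omega_{k-1}$ for some $g\in R$. For every $f\in\Lambda$, there is $G\in I_{(i+1)e}$ with
\[
\rho(G)\equiv p^it^ef\sigma\bmod(p^{i+1},\omega_k).
\]
\end{lem}

\begin{proof}
We first work with one class. Let $l_0<l_1<\cdots$ be its members below $n$, and let $Z$ be their common variable $Z_{l_a}$. Put $P_a=L_{l_0}\cdots L_{l_{a-1}}$ and
\[
q_a=t^a\prod_{j\geq1}\Phi_j^{\lfloor a/p^{j-1}\rfloor}.
\]
As in Lemma~\ref{counting}(1), $q_a$ divides each $r_{l_b}(P_a)$, and the quotient is a unit if $b=a$. So the vectors $\beta_a=(r_{l_b}(P_a)/q_a)_b$ form a triangular $\Lambda$-basis of the coordinates in this class. Every $r_{l_b}$ sends $Z$ to $t$. Dividing successively by $L_{l_0},L_{l_1},\ldots$ therefore shows that the image of $R$ in these coordinates is $\bigoplus_a\Lambda q_a\beta_a$.

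Write the corresponding part of $\sigma$ as $\sum_as_a\beta_a$. Then $p^is_a\in(q_a,\omega_{k-1})$. If $\deg q_a\geq B$, then $w_{k-1}(q_a)\geq B$, so $q_a\in(p^{i+1},\omega_{k-1})$ by Lemma~\ref{weisman}. In that case $s_a\in(p,\omega_{k-1})$. Delete these terms in every class, and call the resulting vector $\sigma'$. Since $\sigma'\equiv\sigma$ mod $(p,\omega_{k-1})$, we have $t^e\sigma'\equiv t^e\sigma$ mod $(p,\omega_k)$.

By Lemma~\ref{weisman}(1), there is a unit $\epsilon$ with $\epsilon t^{(i+1)e}\equiv p^it^e$ mod $(p^{i+1},\omega_k)$. Put $\xi=\epsilon t^{(i+1)e}f\sigma'$. It remains to find $G\in I_{(i+1)e}$ with $\rho(G)\equiv\xi$ mod $(p^{i+1},\omega_k)$.

On each class, $\xi$ is congruent modulo $p$ to the image of
\[
\sum_{\deg q_a<B}(\epsilon fs_a)(Z)\,Z^{(i+1)e-\deg q_a}P_a.
\]
This series lies in $(X,Y)^{n-1}$, since $(i+1)e-B\geq e\geq n$. By Lemma~\ref{gluing}, there is $G\in R$ with $\rho(G)\equiv\xi$ mod $p$. By Lemma~\ref{division} with $\pi=p$, we may take $G\in I_{(i+1)e}$. Each coordinate of $\rho(G)-\xi$ is then divisible by $p$, and has $w_{k-1}\geq(i+1)e$ by \eqref{weights}. Hence it has
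\[
w_k\geq(i+1)e+(e-e')\geq(i+1)e+p^{k-1},
\]
and it lies in $(p^{i+1},\omega_k)$ by Lemma~\ref{weisman}(2).
\end{proof}

For $m\geq0$, let $\mu_i(m)$ be the number of integers $b$ with
\[
p^{k-1}\leq b<p^k\qquad\text{and}\qquad d(m)\leq b+ie_k.
\]

\begin{thm}\label{first}
Let $p>2$, $k\geq2$ and $i\geq1$. Then
\[
\dim E_i(k,n_{k-1})\leq N_{i-1}(k-1)+\sum_{m<n_{k-1}}\mu_i(m).
\]
\end{thm}

\begin{proof}
We bound the image and the kernel of reduction modulo $t^{p^{k-1}}$ on $E_i(k,n)$. Suppose that $p^i\sigma\equiv\rho(g)$ mod $\omega_k$.

Each $r_l(g)$ has $v_k\geq ie$. By Lemma~\ref{division}, we may write
\begin{equation}\label{decomposition}
\rho(g)=\rho(\Pi g')+\rho(G),\qquad g'\in R,\quad G\in I_{ie}.
\end{equation}
Since $ie\geq B$, Lemma~\ref{weisman} and \eqref{weights} give $\rho(G)\equiv0$ mod $(p^{i+1},\omega_{k-1})$. By \eqref{Pi}, $r_l(\Pi)\equiv p\eta^{-1}$ mod $\omega_{k-1}$. Therefore
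\[
\rho(g')\equiv p^{i-1}\eta\sigma\bmod(p^i,\omega_{k-1}).
\]
So the image lies in $\eta^{-1}E_{i-1}(k-1,n)$, which has dimension $N_{i-1}(k-1)$.

Now suppose also that $\sigma\equiv0$ mod $(p,t^{p^{k-1}})$. Then $v_k(\sigma_l)\geq p^{k-1}$, so in \eqref{decomposition} we may take $G\in I_{ie+p^{k-1}}$. By Lemma~\ref{weisman} and \eqref{weights}, there is a $\Z_p$-linear map
\[
\psi:I_{ie+p^{k-1}}\to(\F_p[t]/t^{p^k})^n
\]
obtained by dividing the image in $\Lambda_k^n$ by $p^i$ and reducing modulo $p$. It kills $I_{ie+p^k}$, because $ie+p^k=(i+1)e+p^{k-1}$. So its image is spanned by the $\psi(F_mZ_m^a)$ with $ie+p^{k-1}\leq d(m)+a<ie+p^k$. There are $\sum_{m<n}\mu_i(m)$ of these.

It remains to show that the reduction $\bar\sigma$ lies in the image of $\psi$. By \eqref{decomposition}, $\Phi_k\rho(g')\equiv0$ mod $(p^i,\omega_k)$. Multiplication by $\Phi_k$ embeds $\Lambda_{k-1}$ in $\Lambda_k$ with torsion-free cokernel. Hence $\rho(g')\equiv p^i\sigma'$ mod $\omega_{k-1}$ for some $\sigma'\in\Lambda^n$, and
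\[
\bar\sigma=t^e\eta^{-1}\bar\sigma'+\psi(G).
\]
The first term is in $\psi(I_{(i+1)e})$ by Lemma~\ref{raising}.
\end{proof}

\section{The remaining directions}\label{secrest}

In this section $p>2$ and $1\leq i\leq k-2$. We again write $e=e_k$, and we put $\kappa=k-i-1\geq1$. The construction of $\Pi$ does not extend to all $n_k$ directions, so we use linear forms on $S_k$ instead.

Fix $m$ with $n_{k-1}\leq m<n_k$ and an integer $a\geq0$. Put
\[
G=Z_m^a\prod_{m<l<n_k}L_l,\qquad M=a+D_k-d(m).
\]
We have $r_l(G)=0$ for $m<l<n_k$. By Lemma~\ref{counting}(2) and (3),
\begin{equation}\label{valuesG}
v_j(r_l(G))\geq M\quad\text{for } l<n_k,\ 1\leq j\leq k,\qquad\text{and}\qquad v_k(r_m(G))=M.
\end{equation}
The main point is that these values cancel when they are summed over a residue class.

\begin{lem}\label{cancellation}
Let $1\leq j\leq k$, $l_0<n_j$ and $J=\{l<n_k: l\equiv l_0\bmod n_j\}$. Then
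\[
v_k\Big(\sum_{l\in J}r_l(G)\Big)\geq M+p^{k-1}-p^{j-1}.
\]
\end{lem}

\begin{proof}
For $j=k$ this is \eqref{valuesG}. So let $j<k$; then $l_0\leq m$. Let $\zeta=1+t\in\cO_k$. Substitute $\zeta$ for $1+Z_{l_0}$, and a variable $z$ for the other one of $1+X$ and $1+Y$. Then $G$ and its factors become polynomials in $\cO_k[z]$. For $l\in J$, the map $r_l$ becomes evaluation at $z_l=\zeta^{b_l}$, and $L_l$ becomes $z-z_l$. The $z_l$ form a coset of the $p^{k-j}$-th roots of unity. So $P=\prod_{l\in J}(z-z_l)$ has derivative $p^{k-j}z^{p^{k-j}-1}$.

Let $J_0=\{l\in J:l\leq m\}$, $\nu=|J_0|$ and $P_0=\prod_{l\in J_0}(z-z_l)$. Write $G=(P/P_0)G_1$. Then
\begin{equation}\label{divided}
\sum_{l\in J}G(z_l)=p^{k-j}\sum_{l\in J_0}\frac{z_l^{p^{k-j}-1}G_1(z_l)}{P_0'(z_l)}.
\end{equation}
The sum on the right is a divided difference of order $\nu-1$.

Change variables by $z=z_{l_0}+t^{p^{j-1}}z'$. The points $z_l$ correspond to integral values of $z'$. If $l\notin J$, then $L_l$ is congruent modulo $t^{p^{j-1}}\cO_k[z']$ to its value at $z_{l_0}$. This value has valuation $\delta(l_0,l)\leq p^{j-1}$, so $L_l\in t^{\delta(l_0,l)}\cO_k[z']$. Likewise $Z_m\in t\,\cO_k[z']$. Therefore
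\[
G_1\in t^{M_1}\cO_k[z'],\qquad M_1=a+\sum_{m<l<n_k,\ l\notin J}\delta(l_0,l).
\]
A divided difference of an integral polynomial at integral points is integral. Returning to the variable $z$, we see that \eqref{divided} has valuation at least
\begin{equation}\label{lowerbound}
(k-j)e+M_1-(\nu-1)p^{j-1}.
\end{equation}

Now $(k-j)e=v_k(P'(z_{l_0}))=\sum_{l\in J,\,l\neq l_0}\delta(l_0,l)$. By Lemma~\ref{counting}(3), the quantity \eqref{lowerbound} equals
\[
a+D_k-\sum_{l\leq m,\ l\neq l_0}\min\big(\delta(l_0,l),p^{j-1}\big).
\]
Counting as in Lemma~\ref{counting}(2), the last sum is at most
\[
m+\sum_{s=1}^{j-1}e_s\Big\lfloor\frac m{n_s}\Big\rfloor\leq d(m)-\sum_{s=j}^{k-1}e_s=d(m)-(p^{k-1}-p^{j-1}),
\]
where we used $m\geq n_{k-1}$. This proves the lemma.
\end{proof}

\begin{lem}\label{functional}
Suppose that $M\geq\kappa e$. Then the linear form
\[
\lambda(\tau)=p^{-k-\kappa}\sum_\chi\tau(\chi)G(\chi),
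\]
where $\chi$ runs over the characters of $A_k$, maps $\Z_p[A_k]$ into $p^{i+1}\Z_p$ and maps $S_k$ into $\Z_p$.
\end{lem}

\begin{proof}
For $\tau\in\Z_p[A_k]$ the sum is divisible by $p^{2k}$, by orthogonality of characters. This gives the first claim, and in particular $\lambda(1)\in\Z_p$. For the second claim, we may now assume that $\tau$ is elementary of some level $j$, with value $h\in\omega_{j-1}\Lambda$ on a residue class $J$. It vanishes at the trivial character.

For $1\leq s<k$, the characters of order $p^s$ contribute $\sum_{l<n_s}\Tr_s(\tau_l\,r_l(G))$ to the sum. By \eqref{valuesG} and Lemma~\ref{trace}, this has $\mathrm{ord}_p$ at least $s+\kappa p^{k-s}-1$. That number is at least $k+\kappa$, since $\kappa(p^{k-s}-1)\geq k-s+1$ for $p>2$.

The characters of order $p^k$ contribute $\Tr_k\big(h\sum_{l\in J}r_l(G)\big)$. By Lemma~\ref{cancellation}, the argument has valuation at least $\kappa e+p^{k-1}$. So the trace is divisible by $p^{k+\kappa}$, by Lemma~\ref{trace}.
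\end{proof}

\begin{thm}\label{rest}
Let $p>2$ and $1\leq i\leq k-2$. Then
\[
N_i(k)\leq\dim E_i(k,n_{k-1})+\sum_{n_{k-1}\leq m<n_k}\mu_i(m).
\]
\end{thm}

\begin{proof}
Let $\sigma\in\Lambda_k^{n_k}$ be such that $p^i\sigma$ comes from $\Z_p[A_k]$. Then $\sigma\in S_k$. Suppose that $\sigma_l\equiv0$ mod $p$ for all $l<m$, where $n_{k-1}\leq m<n_k$, and that the reduction of $\sigma_m$ has order $b<p^k$ in $t$. It suffices to show that
\[
b\geq p^{k-1}\qquad\text{and}\qquad d(m)\leq b+ie.
\]
For then the kernel of the projection $E_i(k,n_k)\to E_i(k,n_{k-1})$, filtered by the first nonzero coordinate, has graded pieces of dimension at most $\mu_i(m)$.

Define $\tau\in S_k$ as follows. For $l<m$ put $\tau_l=\sigma_l/p$. For $l\geq m$ put $\tau_l=\tau_{l'}$, where $l'$ is the least residue of $l$ modulo $n_{k-1}$. Then $\sigma'=\sigma-p\tau$ has all its coordinates divisible by $\omega_{k-1}$, and $\sigma'_l=0$ for $l<m$. In particular $b\geq p^{k-1}$. Write $\sigma_m'=\omega_{k-1}f$. The reduction of $f$ has order $b-p^{k-1}<e$, so $v_k(\sigma'_m)=b$.

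Suppose that $d(m)>b+ie$. Take $a=d(m)-b-ie-1$ in the definition of $G$. Then
\[
M=(k-i)e+p^{k-1}-1-b\geq\kappa e.
\]
By Lemma~\ref{functional}, $\lambda(\sigma)\in p\Z_p$ and $\lambda(\tau)\in\Z_p$. So $\lambda(\sigma')\in p\Z_p$. On the other hand, $\sigma'$ vanishes at the characters of order less than $p^k$, and $\sigma'_l\,r_l(G)=0$ for $l\neq m$. Hence
\[
\lambda(\sigma')=p^{-k-\kappa}\,\Tr_k\big(\sigma'_m\,r_m(G)\big).
\]
The argument of the trace has valuation exactly $b+M=(\kappa+1)e+p^{k-1}-1$. By the equality case of Lemma~\ref{trace}, $\lambda(\sigma')$ is a unit. This is a contradiction.
\end{proof}

\section{The large invariant factors}

\begin{thm}\label{large}
Let $p$ be any prime and $1\leq j\leq k$. At least $H(e_j)$ invariant factors of $W_k$ are divisible by $p^{2k-j}$.
\end{thm}

\begin{proof}
It suffices to find elements of $\Z_p[A_k]$ which map into $p^{2k-j}S_k$ and whose reductions modulo $p$ span a space of dimension $H(e_j)$.

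Let $\tau$ be elementary of level $j$, given by $l_0<n_j$ and $h\in\omega_{j-1}\Lambda$. Let $g\in\Q_p[A_k]$ be the preimage of $p^{2k-j}\tau$, viewed as a function on $A_k$. Let $h_s(c)$ be the coefficient of $(1+t)^c$ in the image of $h$ in $\Lambda_s$. Then $h_{j-1}=0$, and
\[
\sum_{\zeta\text{ of order }p^s}h(\zeta-1)\zeta^{-c}=p^sh_s(c)-p^{s-1}h_{s-1}(c).
\]
For $j\leq s\leq k$, put $T_s(x)=\sum_l h_s(\langle u_l,x\rangle)$, summing over $l<n_s$ with $l\equiv l_0$ mod $n_j$. Fourier inversion gives
\[
g(x)=p^{-j}\sum_\chi\tau(\chi)\chi(-x)=T_j(x)+\sum_{s=j+1}^kp^{s-j}\big(T_s(x)-T_{s-1}(x)\big).
\]
Here we used that each residue modulo $n_{s-1}$ has $p$ lifts modulo $n_s$ for $s>j$. So $g$ is integral, and $g(x)\equiv h_j(\langle u_{l_0},x\rangle)$ mod $p$.

In $\F_p[t]/t^{p^j}$, the ideal generated by $\omega_{j-1}$ is the annihilator of $t^{e_j}$. So $h_j$ mod $p$ runs over all functions on $\Z/p^j\Z$ killed by the $e_j$-th power of the difference operator. These are spanned by the functions $c\mapsto\binom cb$ with $b<e_j$. The theorem now follows from Corollary~\ref{binomial}.
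\end{proof}

\section{The Smith normal form}

Let $p^{s_k}$ be the product of the invariant factors of $W_k$, and put $s_0=0$. Thus
\begin{equation}\label{total}
s_k=\sum_{i\geq0}\big(p^{2k}-N_i(k)\big).
\end{equation}

\begin{lem}\label{index}
For $k\geq1$, we have $s_k-s_{k-1}=\frac12n_kD_k-p^{2k-1}$.
\end{lem}

\begin{proof}
Let $\Delta$ denote the $p$-adic order of the discriminant of a lattice for the form $\sum_\chi\tau(\chi)\tau'(\chi)$. Then $\Delta(\Z_p[A_k])=2kp^{2k}$, so $2s_k=2kp^{2k}-\Delta(S_k)$.

The form is an orthogonal sum over the orders of the characters. In \eqref{sequence}, the kernel is the intersection of $S_k$ with the summand of order $p^k$, and $S_{k-1}$ is the projection to the other summands. Hence $\Delta(S_k)=\Delta(S_{k-1})+n_k\Delta(\omega_{k-1}\Lambda_k)$. The same argument for the cyclic group gives
\[
\Delta(\omega_{k-1}\Lambda_k)=kp^k-(k-1)p^{k-1}=D_k.
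\]
So $s_k-s_{k-1}=kp^{2k}-(k-1)p^{2k-2}-\frac12n_kD_k$. Finally, $kp^{2k}-(k-1)p^{2k-2}=n_kD_k-p^{2k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N_i^*(k)$ be the value claimed for $N_i(k)$. Note that $N_0^*(k)=H(p^k)$ also for $k=1$, since $H(p)+H(p-1)=p^2$.

We first show that $N_i(k)\leq N_i^*(k)$. For $i=0$ this follows from Theorem~\ref{rank}, and for $i\geq k-1$ from Theorem~\ref{large}. Let $1\leq i\leq k-2$. Then $\mu_i(m)=0$ for $m\geq n_k$, as $d(m)>D_k$ there. So Theorems~\ref{first} and \ref{rest} give
\[
N_i(k)\leq N_{i-1}(k-1)+H(p^k+ie_k)-H(p^{k-1}+ie_k),
\]
and the inequality follows by induction on $i$.

Put $a_i(k)=p^{2k}-N_i^*(k)$. By \eqref{total}, it remains to prove that $\sum_ia_i(k)=s_k$. For $k=1$ both sides are $\binom p2$. Let $k\geq2$, and let $g_i$ be the number of pairs $(m,b)$ with
\[
m<n_k,\qquad p^{k-1}\leq b<p^k,\qquad d(m)>b+ie_k.
\]
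The symmetry $d(m)+d(n_k-1-m)=D_k$ shows that $g_i=0$ for $i\geq k$, that $g_{k-1}=H(e_k)$, and that
\[
\sum_{i\geq0}g_i=\sum_{m<n_k}\big(d(m)-p^{k-1}\big)^+=\tfrac12n_kD_k-n_kp^{k-1}+H(p^{k-1}).
\]
Since $n_ke_k=p^{2k}-p^{2k-2}$, the definition of $N_i^*(k)$ gives
\[
a_i(k)=\begin{cases}g_0+a_0(k-1)&\text{if } i=0,\\ g_i+a_{i-1}(k-1)&\text{if }1\leq i\leq k-2,\\ g_{k-1}&\text{if } i=k-1,\\ a_{i-2}(k-1)&\text{if } i\geq k.\end{cases}
\]
Summing, and using $a_0(k-1)=p^{2k-2}-H(p^{k-1})$, we obtain
\[
\sum_ia_i(k)-\sum_ia_i(k-1)=\sum_ig_i+a_0(k-1)=\tfrac12n_kD_k-p^{2k-1}.
\]
By Lemma~\ref{index} this is $s_k-s_{k-1}$. The theorem follows by induction on $k$.
\end{proof}

\begin{rmk}
The hypothesis $p>2$ was used only in \eqref{inequalities} and in Lemma~\ref{functional}. We do not know whether the formulas of Theorem~\ref{main} hold for all $k$ when $p=2$.
\end{rmk}

\begin{rmk}
Over $\Z/N\Z$, take as lines the solution sets of $ax_1+bx_2=c$ with $\gcd(a,b,N)=1$. By the Chinese remainder theorem, the incidence matrix is the Kronecker product of those for the prime power factors of $N$. So Theorem~\ref{main} gives a diagonal form over $\Z$ for every odd $N$.
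\end{rmk}

\end{document}
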